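# On Positive Recurrence of Constrained Diffusion Processes in Four Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G=\mathbb R^4_+$, let $R$ be a completely-$\mathcal S$ matrix whose columns are the directions of constraint, and let $\theta$ be a drift vector. The reflecting Brownian motion with these data is classified for all $(\theta,R)$ outside a proper algebraic set. It is either positive recurrent or transient. The alternative does not depend on the covariance matrix and is decided by finitely many explicit inequalities. Certain faces of $G$ are singled out as stable, and each carries a constant velocity. The process is positive recurrent if and only if no polygonal path following these velocities leads from a point $x\ne0$ to a point $\mu x$ with $\mu>1$. The same criterion holds for any bounded, uniformly nondegenerate diffusion coefficient, and for drifts and directions of constraint that vary near $(\theta,R)$. No regularity of the Skorokhod map is assumed.

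*AMS subject classifications.* Primary 60J60; secondary 60J65, 60K25, 90C33.

*Key words.* Stability, positive recurrence, reflecting Brownian motion, Skorokhod problem, fluid model, linear complementarity.

## 1. Introduction

Heavily loaded queueing networks are modelled by semimartingale reflecting Brownian motion (SRBM) in an orthant. The basic question about this process is for which drifts $\theta$, covariances $\Sigma$ and reflection matrices $R$ it is positive recurrent.

When the Skorokhod map is Lipschitz continuous, the answer is the cone condition $R^{-1}\theta<0$ [5, 12]. Atar, Budhiraja and Dupuis [1] extended its sufficiency to state dependent drift and diffusion coefficients. For general $R$ the cone condition is not sufficient, and the answer is known only in dimension two [13] and dimension three [4, 10].

In higher dimensions, Dupuis and Williams [9] proved positive recurrence when all fluid paths are attracted to the origin, and Chen [6] gave a checkable sufficient condition for this. Bramson [3] showed that the converse of the Dupuis–Williams theorem fails in dimension six. Gamarnik and Katz [11] showed that, in unrestricted dimension, it is undecidable whether the fluid paths from a given point are attracted to the origin. To our knowledge no criterion has been available in dimension four.

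This paper gives such a criterion for all completely-$\mathcal S$ data outside a proper algebraic set. We attach a velocity to each face on which the transverse motion is stable. Our main result, Theorem 2.1, says that the process is transient if these velocities produce an outgoing ray or an expanding closed polygon, and positive recurrent otherwise. The test is finite and does not involve $\Sigma$. As in [1], the diffusion coefficient may depend on the state. The drift and the directions of constraint may vary in a neighborhood of $(\theta,R)$. For generic $P$-matrices we also obtain the converse of the Dupuis–Williams theorem in dimension four.

The use of velocities on stable faces comes from the theory of random walks in an orthant [16]. Ignatyuk and Malyshev [15] classified walks in $\mathbb Z^4_+$ in this way. Their criterion involves scattering probabilities: a walk that arrives at an axis may choose at random between several ways to leave it.

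The answer for SRBM is algebraic for two reasons. Lemma 3.1 shows that such scattering cannot occur. Its proof is a degree count of a kind familiar from linear complementarity [7] and Lotka–Volterra systems [14, 20]. Lemma 3.5 shows that an expanding polygon which repels its neighbors, and which the diffusion therefore cannot follow, always comes with another cause of transience.

These facts lead to the deterministic dichotomy of Theorem 3.1. We pass to the diffusion by fluid limit arguments in the manner of [8, 18]. The additional step is Lemma 4.4, which shows that noise expels the process from every unstable face. This is the effect that underlies Bramson's example [3].

## 2. Definitions and Formulation

Let $J=\{1,2,3,4\}$ and $G=\mathbb R_+^J$. Let $\theta\in\mathbb R^J$, and let $R$ have columns $d_1,\dots,d_4$. We write $|\cdot|$ for the $\ell^1$ norm and its induced matrix norm. For $I\subset J$, the *system* $I$ consists of the subvector $\theta_I$ and the principal submatrix $R_I$, acting on $\mathbb R^I_+$. The definitions below apply to every system. When none is named, $J$ is meant.

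**Condition 2.1.** $R$ is completely-$\mathcal S$: for each nonempty $I$ there is $u>0$ with $R_Iu>0$.

**Definition 2.1.** A continuous pair $(z,l)$ solves the Skorokhod problem for $\psi$ if $z=\psi+Rl$ takes values in $G$, $l(0)=0$, and each $l_i$ is nondecreasing and increases only when $z_i=0$. If $\psi(t)=z(0)+\theta t$, then $z$ is a *fluid path*.

We use three known consequences of Condition 2.1. First, $R^{\mathsf T}$ is completely-$\mathcal S$ [17]. Second, for every positive definite $\Sigma$, the SRBM, for which $\psi$ is a $(\theta,\Sigma)$ Brownian motion, exists and is unique in law [19]. Third, by [2] there is $C=C(R)$ such that on every time interval

$$\operatorname{Osc}(z)+\operatorname{Osc}(l)\le C\operatorname{Osc}(\psi).\tag{2.1}$$

Thus fluid paths are uniformly Lipschitz. Also, if inputs converge locally uniformly, the corresponding solutions have a subsequence that converges to a solution for the limiting input.

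**Definition 2.2.** Let $\varepsilon\ge0$ and $\gamma\ge1$. A *constrained diffusion of class* $(\varepsilon,\gamma)$ is a continuous adapted $G$-valued process

$$X(t)=x+\int_0^t b(s)\,ds+M(t)+\int_0^t\hat R(s)\,dL(s)$$

with the following properties.

1. $L$ is continuous and adapted, $L(0)=0$, and $L_i$ is nondecreasing and increases only when $X_i=0$.
2. $b$ and $\hat R$ are progressively measurable, with $|b-\theta|\le\varepsilon$ and $|\hat R-R|\le\varepsilon$.
3. $M$ is a continuous martingale starting at $0$, whose quadratic variation has a density with eigenvalues in $[1/\gamma,\gamma]$.

Every SRBM is of class $(0,\gamma)$ for some $\gamma$.

For $S\subset J$ define the face

$$F_S=\{x: x_S=0,\ x_j>0\text{ for } j\notin S\}.$$

When $|S|=3$ we call it the *axis* of $S$. Let $D_S=\det R_S$, with $D_\emptyset=1$. When $D_S\neq0$, put

$$\alpha^S=-R_S^{-1}\theta_S,\qquad v^S=\theta+\sum_{i\in S}\alpha_i^Sd_i .$$

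A fluid path that stays in $F_S$ has velocity $v^S$. We omit braces, writing $v^i$, $F_{ij}$ and so on. Let $V$ be the matrix with columns $v^1,\dots,v^4$. Its diagonal is zero.

Write $i\to j$ if $\theta_i<0$, $\theta_j<0$ and $v^i_j<0<v^j_i$. A triple is *cyclic* if it can be labelled so that $i\to j\to k\to i$. Its *gain* is

$$\beta=\frac{v^i_k\,v^j_i\,v^k_j}{|v^i_j\,v^j_k\,v^k_i|}.$$

In the system of such a triple, a path that winds through $F_i,F_j,F_k$ is multiplied by $\beta$ at each turn.

**Definition 2.3.** An *exit* of $I$ is a stable set $S\subsetneq I$ with $v^S_j>0$ for all $j\in I\setminus S$. A set with at most three elements is *stable* if it has no exit and is not a cyclic triple with $\beta>1$. Otherwise it is *unstable*. A *sink* is an exit of $J$.

The definition is recursive in the size of the set. Thus $\emptyset$ is stable, and $\{i\}$ is stable if $\theta_i<0$ and unstable if $\theta_i>0$.

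**Definition 2.4.** A *regular path* is a locally finite polygonal path in $G\setminus\{0\}$ each of whose open segments lies in some $F_S$, with $S$ stable, and has velocity $v^S$. Consecutive segments lie in different faces. A segment is *plain* if $|S|=1$ and *sliding* if $|S|=2$.

A *cycle* with multiplier $\mu$ is a regular path with at least two segments from some $x$ to $\mu x$. It is *expanding* if $\mu>1$, and *sliding* if it has a sliding segment.

A *square* is a labelling of $J$ for which $1\to2\to3\to4\to1$. In that case, with indices modulo 4, write

$$\hat v^n=v^n/|v^n_{n+1}|=-e_{n+1}+a_ne_{n+2}+c_ne_{n+3},\qquad c_n>0,$$

and let $\hat V$ have these columns. Suppose a path follows the square with successive displacements $u_n\hat v^n$. Coordinate $n+2$ vanishes on segments $n-2$ and $n+2$, so

$$u_{n+1}=a_nu_n+c_{n-1}u_{n-1}.\tag{2.2}$$

Let $A$ be the $2\times2$ matrix taking $(u_0,u_1)$ to $(u_4,u_5)$. Direct expansion gives

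$$\det A=c_1c_2c_3c_4,\qquad \det(\mathrm{Id}-A)=-\det\hat V.\tag{2.3}$$

Our second assumption excludes borderline data.

**Condition 2.2.**

- (a) $D_S\ne0$ for all $S$, and $v_j^S\ne0$ for all $j\notin S$.
- (b) All minors of $V$ of order at least two are nonzero.
- (c) If there is a square, the eigenvalues of $A$ are distinct.
- (d) No sliding cycle has multiplier $1$.

Part (b) implies $\beta\ne1$ for every cyclic triple. Lemma 3.4 shows that Condition 2.2 holds off the zero set of a nonzero polynomial in $(\theta,R)$.

Our main result follows. We write $\tau_O$ for the hitting time of a set $O$.

**Theorem 2.1.** *Assume Conditions 2.1 and 2.2. There is $\varepsilon>0$, depending only on $(\theta,R)$, such that for every $\gamma$ and every constrained diffusion of class $(\varepsilon,\gamma)$ the following hold.*

1. *If there is no sink and no expanding cycle, then for every nonempty relatively open $O\subset G$,*
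$$E\tau_O\le C(1+|x|),\qquad C=C(\theta,R,\gamma,O).$$
2. *If there is a sink or an expanding cycle, then $|X(t)|\to\infty$ almost surely.*

*In particular, the SRBM is positive recurrent for every $\Sigma$ in the first case and transient for every $\Sigma$ in the second.*

**Corollary 2.1.** *Suppose also that $R$ is a $P$-matrix, that is, all $D_S>0$. Then the SRBM is positive recurrent if and only if every fluid path tends to the origin.*

**Remark 2.1.** The criterion is a finite computation. Call an unstable triple $\{j,k,l\}$ a *gate* if, for some labelling, $\{k,l\}$ is stable and $v^{kl}_j<0$. By Lemmas 3.2 and 3.3, only three kinds of expanding cycle need be sought.

- *Sliding.* From the axis of each gate, follow the unique regular path for at most four segments, to the end of its first sliding segment. This defines a partial map on at most four gates. Multiply the ratios of norms around each periodic orbit.
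- *Triangular.* Given a cyclic triple with $\beta>1$, make one turn, starting at a corner and ignoring the constraint on the fourth coordinate. Let $h_1,h_2,h_3$ be the cumulative changes in that coordinate. The turn yields a cycle exactly when $h_n+h_3/(\beta-1)>0$ for $n=1,2,3$.
- *Square.* Check whether an eigenvalue $\mu>1$ of $A$ gives a positive solution of (2.2) with $u_{n+4}=\mu u_n$.

Conditions 2.1 and 2.2 are assumed from now on, except that Lemma 3.4 does not assume Condition 2.2.

## 3. Stability of the Fluid Model

Taking a Schur complement gives, for $j\notin S$,

$$\alpha_j^{S\cup j}=-v^S_j\,D_S/D_{S\cup j}.\tag{3.1}$$

In particular no coordinate of any $\alpha^S$ vanishes. Call $S\subset I$ *saturated in* $I$ if $\alpha^S>0$ and $v^S_j>0$ for all $j\in I\setminus S$. The degree formula of linear complementarity [7] states that

$$\sum_{S\text{ saturated in }I}\operatorname{sign}D_S=1.\tag{3.2}$$

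Indeed, the left side is the degree of $y\mapsto y^+-R_Iy^-$, computed at $\theta_I$. Since $R^{\mathsf T}$ is completely-$\mathcal S$, this map is proper, and a positive vector has only itself as a preimage.

If $P$ is a stable pair, a saturated proper subset would be an exit. Hence (3.2) gives $\alpha^P>0$ and $D_P>0$. If $i\to j$, then $\{i,j\}$ has the exit $\{j\}$, and by (3.1) the two coordinates of $\alpha^{ij}$ have opposite signs.

The next two lemmas use only parts (a) and (b) of Condition 2.2.

**Lemma 3.1.** *A gate has exactly one exit.*

**Proof:** Let $I=\{j,k,l\}$ be a gate, with $\{k,l\}$ stable and $v_j^{kl}<0$. A cyclic triple contains no stable pair, so $I$ has an exit. The pair $\{k,l\}$ is not an exit. Nor is any of its proper subsets, since that would be an exit of $\{k,l\}$. So every exit contains $j$. If $\{j\}$ is an exit, then $\{j,k\}$ and $\{j,l\}$ are unstable and there is no other exit.

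It remains to exclude that $\{j,k\}$ and $\{j,l\}$ are both exits. In that case all three pairs are stable, so no set with fewer than two elements is saturated in $I$. Exactly two pairs are saturated, and both have positive determinant. Since $v_j^{kl}<0<v_l^{jk}$, formula (3.1) shows that $\alpha^I_j$ and $\alpha^I_l$ have opposite signs, so $I$ is not saturated. The sum in (3.2) is then $2$, a contradiction. ∎

Suppose a regular path passes from $F_S$ to $F_{S'}$ through a corner in $F_T$. Then $T\supsetneq S$, we have $v_j^S<0$ for $j\in T\setminus S$, and $S'$ is either $T$ or an exit of $T$. This gives four rules.

- **(R1)** A segment in $F_\emptyset$ has no predecessor. Indeed, $\theta_i<0$ for some $i\in T$, because either $S=\emptyset$ or $\emptyset$ is not an exit of $S$.
- **(R2)** Consecutive plain segments in $F_i$ and $F_j$ satisfy $i\to j$.
- **(R3)** If $S=\{i\}$ and $T=\{i,j\}$, then $S'=T$ when $T$ is stable, and $S'=\{j\}$ otherwise.
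- **(R4)** A segment in a one dimensional face has no successor.

**Lemma 3.2.**

1. *No regular path consisting of at most three plain segments begins and ends on axes.*
2. *A regular path starting on the axis of a gate is uniquely determined up to the end of its first sliding segment. That segment, if it exists, is among the first four.*

**Proof:** Consider a path that leaves $e_m$ along $F_i$, and let $k,l$ be the remaining indices. Coordinates $k$ and $l$ increase, so the first corner is in $F_{im}$.

A second plain segment must lie in $F_m$, where coordinate $i$ increases. If it ended on an axis, coordinates $k$ and $l$ would vanish together. The minor of $V$ with rows $k,l$ and columns $i,m$ would then be zero. So we may suppose that the second corner is in $F_{mk}$.

A third plain segment must lie in $F_k$, where coordinate $m$ increases. If it ended on an axis, the minor with rows $i,k,l$ and columns $i,m,k$ would be zero. This proves part 1.

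For part 2, the first segment is determined by Lemma 3.1. If it is plain, use the notation above. The proof of Lemma 3.1 shows that $\{k,l\}$ is stable. Each choice at the first three corners is determined by (R3). If the first three segments are plain, the third corner is in $F_{kl}$ or $F_{ki}$. In the first case the fourth segment is sliding. In the second case the corner is $pe_m+p'e_l$ with $p,p'>0$, and the next face is $F_i$. By linearity the same three faces then repeat with coordinate $l$ positive, so no sliding segment occurs. ∎

In a regular path with infinitely many segments, each sliding segment ends on the axis of a gate, by (R4). Lemma 3.2 therefore shows that a path with infinitely many sliding segments eventually repeats a sliding cycle with at most sixteen segments.

**Lemma 3.3.** *Suppose there is a regular path on $[0,\infty)$ with infinitely many segments. Then there is an expanding cycle that is sliding, triangular or square. Triangular and square cycles avoid the axes.*

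The hypothesis holds whenever there is an expanding cycle, since the cycle can be repeated.

**Proof:** If infinitely many segments slide, the path eventually repeats a sliding cycle. Infinite duration forces $\mu\ge1$, and so $\mu>1$. We may therefore assume that all segments are plain. By (R2) their faces form a walk along the arrows.

We first describe a stretch of the path that winds around a cyclic triple $I$, with fourth index $l$. The coordinates $z_I$ follow a spiral in the system $I$. Extended in both time directions, this spiral meets the origin at a finite time $t_*$. One turn multiplies both $z_I$ and $s=|t-t_*|$ by $\beta$. Integrating the velocity of coordinate $l$ from $t_*$ gives

$$z_l=y+\varphi(s),\qquad \varphi(\beta s)=\beta\varphi(s),\tag{3.3}$$

for a constant $y$.

*Case 1: some face $F_l$ is used only finitely often.* The path eventually winds around the other three faces, and infinite duration gives $\beta>1$. Since $z_l\ge0$, equation (3.3) forces $\varphi\ge0$. Then $(z_I,\varphi)$ is an expanding triangular cycle. It avoids the axes by Lemma 3.2.

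*Case 2: all four faces are used infinitely often.* We claim that a stretch between consecutive uses of $F_l$ has at most four segments. Otherwise it winds around the other three faces for more than a full turn. Its range is then an interval $[s_1,s_2]$ with $s_2>Bs_1$, where $B=\max(\beta,1/\beta)$, and $z_l=0$ at both ends. By (3.3), the values of $z_l$ at $Bs_1$ and $s_2/B$ are $(1-B)y$ and $(1-1/B)y$. Both are nonnegative, so $y=0$. Thus $z_l$ vanishes at the interior point $Bs_1$. This point must be a corner of the spiral, and so lies on an axis. The point at $s_1$ is a multiple of it, which contradicts Lemma 3.2.

The arrows form a subgraph of a tournament on four vertices. In such a tournament all directed cycles share an arrow. Indeed, either there is at most one directed cycle, or after relabelling the directed cycles are $123$, $234$ and $1234$. Between consecutive uses of the shared arrow, our walk traverses a triangle or the square. A triangle produces five consecutive segments that omit one face. By the claim, the walk eventually follows the square.

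Its displacements then give an orbit of $A$ in the positive quadrant. Since $\det A>0$, the eigenvalues must be real and positive, and they are distinct. The normalized orbit converges to an eigenvector. This gives a nonzero solution $u\ge0$ of (2.2) with $u_{n+4}=\mu u_n$. Infinite duration gives $\mu\ge1$, and (2.3) excludes $\mu=1$.

The points $u_ne_{n+1}+c_{n-1}u_{n-1}e_{n+2}$ are the corners of a cycle. If some $u_n$ vanished, at most three plain segments would join axes. Hence $u>0$, and the cycle avoids the axes. ∎

**Lemma 3.4.** *The completely-$\mathcal S$ data that violate Condition 2.2 lie in the zero set of a nonzero polynomial.*

**Proof:** This is clear for (a). Since $R_{ji}=R_{ii}(\theta_j-v^i_j)/\theta_i$, we may use $\theta$, the diagonal of $R$ and the off-diagonal entries of $V$ as independent rational coordinates. The assertion for (b) follows. For (c), the discriminant of $A$ reduces to $(c_1c_3-c_2c_4)^2$ when all $a_n=0$, so it is not identically zero.

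Assume (a) and (b). There are finitely many itineraries with at most sixteen segments, so it suffices to show that the multiplier of each sliding cycle is a nonconstant rational function. Fix $V$ and let $\theta$ vary.

Consider one passage from gate to gate, started at a unit vector. Its sliding segment, in $F_{kl}$ say, begins at a point $x$ that depends only on $V$ and ends at some $ge_m$. Since $v^{kl}$ lies in the span of $v^k,v^l,\theta$,

$$g=\frac{\det(v^k,v^l,\theta,x)}{\det(v^k,v^l,\theta,e_m)}.$$

The multiplier is a product of such ratios of nonzero linear forms in $\theta$. If it were constant, this denominator would be proportional to some numerator. That is,

$$\operatorname{span}(v^k,v^l,e_m)=\operatorname{span}(v^{k'},v^{l'},x').$$

If $\{k',l'\}\neq\{k,l\}$, a minor of $V$ of order three vanishes. If the pairs agree, then $x'$ is a multiple of $e_m$, because the plane $\{x_k=x_l=0\}$ is complementary to $\operatorname{span}(v^k,v^l)$. But a segment in $F_{kl}$ cannot start on an axis at which another such segment ends. Both cases are impossible. ∎

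Call an expanding cycle *attracting* if it is sliding, triangular, or square with $\mu$ the larger eigenvalue of $A$.

**Lemma 3.5.** *If $\alpha^J>0$ and there is an expanding cycle, then there is a sink or an attracting expanding cycle.*

**Proof:** Suppose there is no attracting expanding cycle. By Lemma 3.3 there is a square with a positive solution of (2.2) satisfying $u_{n+4}=\mu u_n$, where the eigenvalues of $A$ are $1<\mu<\nu$. Put

$$q_n=\frac{c_{n-1}u_{n-1}}{u_{n+1}},\qquad\text{so that}\qquad 1-q_n=\frac{a_nu_n}{u_{n+1}}\ne0 .$$

The sequence $q$ is positive and has period four, and $q_1q_2q_3q_4=\nu/\mu>1$. For any sequence $y_n=u_nw_n$, with $\delta_n=w_n-w_{n-1}$,

$$y_{n+1}-a_ny_n-c_{n-1}y_{n-1}=u_{n+1}(\delta_{n+1}+q_n\delta_n).\tag{3.4}$$

*Step 1. If $q_n<1$, then*

$$\Delta_n:=1-q_n+q_nq_{n+1}(1-q_{n+2})<0.$$

Define $\delta_n=1$ and $\delta_{k+1}=-q_k\delta_k$ for all $k\in\mathbb Z$, and let $w_k=\sum_{i\le k}\delta_i$. Then $y=uw$ solves (2.2) with multiplier $\nu$, and $(\nu/\mu-1)w_{n-1}=\Delta_n$. Each of $w_n,w_{n+1},w_{n+2}$ exceeds $w_{n-1}$. So $\Delta_n\ge0$ would give $y\ge0$, and hence an attracting expanding square cycle.

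*Step 2. If $q_n<1$, then $q_{n+2}>1$, and $\{n,n+1,n+2\}$ is cyclic with gain*

$$\beta_n=\frac{\mu(1-q_n)q_{n+2}q_{n+3}}{q_{n+2}-1}<1.\tag{3.5}$$

Step 1 gives $q_{n+2}>1$. Thus $a_n>0>a_{n+2}$, which means $n+2\to n$. Make one turn around this triple from $u_ne_{n+1}$. The coefficients of $\hat v^n,\hat v^{n+1},\hat v^{n+2}$ in the three displacements are

$$u_n,\qquad (1-q_n)u_{n+1},\qquad \frac{(1-q_n)q_{n+2}}{q_{n+2}-1}\,u_{n+2}.$$

This gives the formula for $\beta_n$. The net change in coordinate $n+3$ is

$$h=-\frac{u_{n+2}\Delta_n}{q_{n+2}-1}>0.$$

That coordinate increases on the first segment and decreases on the third, so it is positive after the start. If $\beta_n>1$, adding $he_{n+3}/(\beta_n-1)$ to the starting point would give an expanding triangular cycle. Hence $\beta_n<1$.

*Step 3. There is no $y>0$ with $Vy<0$.*

It suffices to prove this for $\hat V$. Extend such a vector $y$ periodically and put $w_n=y_n/u_n$. Then $w>0$ and $w_{n+4}=w_n/\mu$, and (3.4) gives $\delta_{n+1}+q_n\delta_n>0$ for all $n$.

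Suppose $\delta_n=-d<0$ and $q_n<1$. Using $\delta_{n+4}=-d/\mu$, we get

$$\delta_{n+1}>q_nd,\qquad \delta_{n+3}>\frac d{\mu q_{n+3}},\qquad \delta_{n+2}>-\frac{\delta_{n+3}}{q_{n+2}}.$$

By (3.5) these imply

$$w_{n+3}-w_{n-1}>d(1-q_n)(1/\beta_n-1)>0,$$

which is false. So $\delta_n<0$ implies $q_n>1$, and then $w_{n+1}>w_{n-1}$. Every term of $w$ is therefore followed by a later term at least as large. This contradicts $w_n\to0$.

*Step 4. $D_J<0$.*

We have $\theta<0$, $\alpha^i_i>0$ and $R\operatorname{diag}(\alpha^i_i)=V-\theta\mathbf 1^{\mathsf T}$. Put $y_i=\alpha^J_i/\alpha^i_i>0$. Then $Vy=(|y|-1)\theta$. Since $V$ is invertible, Step 3 gives $|y|<1$. By (2.3), $\det V<0$. Therefore

$$\det(V-\theta\mathbf 1^{\mathsf T})=\frac{\det V}{1-|y|}<0.$$

*Step 5. There is a sink.*

If some $q_n<1$, let $I$ be the triple of Step 2. Otherwise all $a_n<0$, and $\{1,3\}$ is stable. If it is a sink we are done. If not, we may rotate the labels by two so that $v^{13}_2<0$, and we let $I=\{1,2,3\}$.

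In both cases, each proper subset of $I$ either has a negative velocity in some coordinate of $I$ or is a pair joined by an arrow. So none is an exit of $I$ or saturated in $I$. Hence $I$ is stable, and $D_I>0$ by (3.2). For the remaining index $m$, formula (3.1) gives $v^I_m=-\alpha_m^JD_J/D_I>0$. Thus $I$ is a sink. ∎

We now introduce the fluid paths that the diffusion can follow. Fix a constant $\kappa_S>0$ for each unstable set $S$. The rest of this section holds for any choice of these constants.

A fluid path of the system $I$ is *admissible* if, for each unstable $S\subsetneq I$,

$$|z_S(s)|+|z_S(t)|\ge\kappa_S(t-s)\tag{3.6}$$

whenever the coordinates in $I\setminus S$ are positive on $[s,t]$.

Admissibility is preserved by time shifts, by the scaling $z\mapsto z(r\,\cdot)/r$, and by locally uniform limits. So the admissible paths starting in a compact set form a compact set. Moreover, while the coordinates outside $S$ are positive, $z_S$ is an admissible path of the system $S$.

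**Lemma 3.6.** *Let $z$ be an admissible path of the system $I$.*

1. *Suppose $z(t_0)\in F_S$ with $S\ne I$. Just after $t_0$, the path is a regular segment unless $S$ is cyclic with $\beta>1$. Just before $t_0$, it is a regular segment unless $S$ is cyclic with $\beta<1$.*
2. *If $|I|\le3$, then $z$ is regular on any interval where it does not vanish. On that interval, either it has at most five segments, or $I$ is cyclic and $z$ winds around $I$ after at most one segment.*
3. *If $I$ is stable, then $z(t)=0$ for $t\ge C|z(0)|$, with $C$ independent of $z$.*

**Proof:** We use induction on $|I|$.

Part 1 is clear for $S=\emptyset$. Otherwise $z_S$ is admissible near $t_0$. If $S$ is unstable, (3.6) shows that $z_S$ vanishes there only at $t_0$. If $S$ is stable, part 3 shows that $z_S$ stays at zero once it gets there. So on each side of $t_0$, either $z$ moves in the stable face $F_S$, or $z_S\ne0$. In the latter case apply part 2 to $S$. Corners can accumulate at $t_0$ only along a spiral whose tip is at $t_0$, and this gives the two exceptions.

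For part 2, no exception can occur when $|I|\le3$, so $z$ is regular. By (R1) and (R4), a segment that is neither first nor last is plain, and can occur only when $|I|=3$. The assertion now follows from (R2).

For part 3, consider a nonvanishing admissible path on $[0,\infty)$. By part 2 it either ends in a ray along an exit of $I$, or winds with $\beta>1$. Both are impossible for stable $I$. By compactness there is $T$ such that every admissible path on $[0,T]$ with $|z(0)|=1$ reaches norm $1/2$. By scaling, every admissible path reaches zero by time $2T|z(0)|$. Applying this just after the start of an excursion from zero shows that there is no such excursion. ∎

For a cone $\mathcal K$, let $\bar{\mathcal K}$ denote its closure with the origin removed. A *trap* is a nonempty relatively open cone $\mathcal K$, not containing the origin, with the following property. Every admissible path from $\bar{\mathcal K}$ reaches, before vanishing, a point of $\mathcal K$ of norm greater than $2|z(0)|$. A finite union of traps is a trap.

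**Theorem 3.1.**

1. *If $|I|\le3$ and $I$ is unstable, the system $I$ has a trap that is entered by every admissible path on $[0,\infty)$ that never vanishes.*
2. *If there is no sink and no expanding cycle, every admissible path of the system $J$ on $[0,\infty)$ reaches the origin.*
3. *If $\alpha^J>0$ and there is a sink or an expanding cycle, the system $J$ has a trap.*

**Proof:** Let $S$ be an exit of $I\subset J$, and take a small conical neighborhood of $v^S_I$. For a path starting there, Lemma 3.6(3) shows that $z_S$ reaches zero before any other coordinate can vanish. The path then has velocity $v^S_I$ forever. So the neighborhood is a trap, and every path ending in a ray along $S$ enters it.

If $I$ is cyclic with $\beta>1$, take a small conical neighborhood of a point of $F_i$, $i\in I$. Paths from it fall onto $F_i$ and wind outward, crossing every ray of $F_i$ at each turn. This is again a trap. Part 1 now follows from Lemma 3.6(2).

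For part 2, suppose $z$ never vanishes. It cannot meet the axis of a stable triple, since it would follow that axis to the origin. Cyclic triples with $\beta<1$ are stable, so every positive time is preceded by a regular segment. A segment arriving at the axis of a cyclic triple must lie in $F_\emptyset$, and by (R1) it must begin at time zero. Hence $z$ is eventually regular. It has infinitely many segments because there is no sink. Lemma 3.3 now gives an expanding cycle, a contradiction.

For part 3, sinks were treated above. By Lemma 3.5 it remains to consider an attracting expanding cycle. Choose a point $u$ inside one of its segments, taking a sliding segment if there is one. By Lemma 3.6(3), admissible paths from near $u$ reach the face of $u$ close to $u$.

If the cycle is sliding, they arrive at the same gate and then follow a multiple of the cycle, by Lemmas 3.2 and 3.6(1). If it is triangular or square, it avoids the axes, so nearby paths cross the same faces by (R3). The return map to the two dimensional face containing a corner is linear. Its eigenvalues are $\beta$ and $1$ in the triangular case, and those of $A$ in the square case. The multiplier of the cycle is the larger one. So nearby paths converge to the cycle in direction, and their norms tend to infinity.

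In every case a small conical neighborhood of $u$ is a trap. ∎

## 4. Stability of the Constrained Diffusion

A process of class $(\varepsilon,\gamma)$ solves the Skorokhod problem for $x+\theta t+M+\Xi$, where $|d\Xi|\le\varepsilon(dt+|dL|)$. For small $\varepsilon$, (2.1) therefore gives

$$\operatorname{Osc}(X)+\operatorname{Osc}(L)\le C\bigl(t-s+\operatorname{Osc}(M)\bigr)\quad\text{on }[s,t].\tag{4.1}$$

All estimates below are uniform over the class, so they also hold conditionally after a stopping time. The process $X_S$, stopped when a coordinate outside $S$ vanishes, can be continued as an SRBM on an enlarged probability space. It thus becomes a process of the same class for the system $S$.

"For small $\varepsilon$" refers to a threshold that does not depend on $\gamma$. An event holds *with high probability at scale* $r$ if its complement has probability at most $Cr^{-c}$, where $C,c>0$ do not depend on the process or its initial point.

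**Lemma 4.1.** *For small $\varepsilon$ the following holds in every system. Given $K<\infty$ and a nonempty relatively open set $O$, there is $p>0$ such that $P(\tau_O\le1)\ge p$ whenever $|x|\le K$.*

**Proof:** Let $\phi$ be Lipschitz with $\phi(0)=0$. Let $f(y)=(\eta^2-\|y\|^2)^2$, where $\|\cdot\|$ is the Euclidean norm. By Itô's formula and nondegeneracy, $e^{Ct}f(M-\phi)$ is a submartingale until $\|M-\phi\|=\eta$. Here $C$ depends only on $\gamma$, $\eta$ and the Lipschitz constant. So $M$ stays within $\eta$ of $\phi$ on $[0,1]$ with probability at least $e^{-C}$.

The only solution of the Skorokhod problem for $x+t\mathbf 1$ is the input itself. Indeed, at almost every time when the set $S$ of zero coordinates is nonempty we would have $R_S\dot l_S=-\mathbf 1$. This is impossible because $R^{\mathsf T}$ is completely-$\mathcal S$.

Take $\phi(t)=t\mathbf 1/h$ on $[0,h]$ and rescale time by $h$. By compactness, if $\varepsilon,h,\eta$ are small and $M$ stays within $\eta$ of $\phi$, then all coordinates of $X(h)$ exceed $1/2$. The thresholds do not depend on $x$, since coordinates whose initial values tend to infinity may be dropped in the compactness argument. On this event $X(h)$ is bounded, by (4.1).

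Now make $M$ follow, closely and quickly, the displacement from $X(h)$ along a straight line to a point of $O$ in the open orthant. The constraint does not act, and $X$ enters $O$. ∎

We shall choose the constants $\kappa_S$ so that, in each unstable system $S$, for small $\varepsilon$ and all initial points,

$$|x|+|X(r)|\ge\kappa_Sr\quad\text{with high probability at scale }r.\tag{4.2}$$

The next two lemmas concern a system $I$ for which (4.2) is known for every unstable $S\subsetneq I$. Admissibility refers to these constants.

**Lemma 4.2.** *Let $K$ be a compact set of initial points. Let $\mathcal U$ be a set of paths, open for locally uniform convergence, that contains every admissible path from $K$. For small $\varepsilon$ and $x\in rK$, we have $X(r\,\cdot)/r\in\mathcal U$ with high probability at scale $r$.*

**Proof:** For an integer $N$, let $E_N$ be the event that both of the following hold.

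- $|M|\le r/N$ on $[0,rN]$.
- $X(r\,\cdot)/r$ satisfies the requirement (3.6) for all $s<t$ in $N^{-1}\mathbb Z\cap[0,N]$.

For fixed $N$ this event has high probability, by Doob's inequality and finitely many applications of (4.2).

We claim that for some $N$, every rescaled sample path with $\varepsilon\le1/N$ that satisfies $E_N$ lies in $\mathcal U$. Otherwise choose a counterexample for each $N$. By (4.1), a subsequence converges to a fluid path from $K$. The limit satisfies (3.6), so it is admissible. It also lies outside $\mathcal U$, a contradiction. ∎

**Lemma 4.3.** *For small $\varepsilon$ the following hold, with constants $T$ that do not depend on $\gamma$.*

1. *Let $\mathcal K$ be a trap and $x\in\bar{\mathcal K}$. With high probability at scale $|x|$, we have $|X(t)|\ge t/(2T^2)$ for all $t$, and for every $\rho>0$ the process visits $\bar{\mathcal K}\cap\{|y|\ge\rho\}$ by time $2T\rho$.*
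2. *Suppose every admissible path reaches the origin or enters an open cone $\mathcal K$, possibly empty. With high probability at scale $|x|$, the process reaches $\bar{\mathcal K}\cup\{|y|\le|x|/2\}$ by time $T|x|$. For all large $r_0$, the hitting time of $\bar{\mathcal K}\cup\{|y|\le r_0\}$ has mean at most $4T|x|$.*

**Proof:** For part 1, let $\mathcal U_T$ consist of the paths for which there is $t\le T$ with

$$z(t)\in\mathcal K,\qquad |z(t)|>2,\qquad \min_{[0,t]}|z|>1/T.$$

These open sets increase with $T$ and cover the compact set of admissible paths from unit vectors of $\bar{\mathcal K}$. So one of them contains that set.

By Lemma 4.2, with high probability the process reaches a point of $\bar{\mathcal K}$ of norm at least $2|x|$ by time $T|x|$, and its norm stays above $|x|/T$ until then. Iterate this step. The successive norms satisfy $r_{n+1}\ge2r_n$, so the failure probabilities sum to $O(|x|^{-c})$. If no step fails, then during step $n$ we have $t\le2Tr_n$ and $|X(t)|\ge r_n/T$. Both assertions follow.

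The first assertion of part 2 follows from the same covering argument. Let $\sigma$ be the minimum of that hitting time and $T|x|$. By (4.1), $E|X(\sigma)|^2\le C|x|^2$ for $|x|\ge1$. The Cauchy–Schwarz inequality then gives

$$E\bigl[|X(\sigma)|;\,X(\sigma)\notin\bar{\mathcal K}\bigr]\le\tfrac34|x|$$

for $|x|\ge r_0$, if $r_0$ is large. Repeat this step until it ends in the target set. Step $n$ has expected duration at most $T(3/4)^n|x|$, and the probability that it is needed is at most $(3/4)^n|x|/r_0$. Summing completes the proof. ∎

**Lemma 4.4.** *The constants $\kappa_S$ can be chosen, independently of $\gamma$, so that (4.2) holds for every unstable set.*

**Proof:** We use induction on the size of the unstable set $I$. Let $\mathcal K$ be the trap of Theorem 3.1(1). Both parts of Lemma 4.3 apply, and we take a common $T$. Choose $r_0$ so large that, in addition, the event in part 1 has probability at least $1/2$ from $\bar{\mathcal K}\cap\{|y|\ge r_0\}$.

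Let $\tau_\rho$ be the hitting time of $\bar{\mathcal K}\cap\{|y|\ge\rho\}$. We first show that

$$E\tau_\rho\le C\rho\qquad\text{for } |x|\le\rho,\ \rho\ge r_0.\tag{4.3}$$

A trial consists of waiting to hit $\bar{\mathcal K}\cup\{|y|\le r_0\}$ and then running for a further time $1+2T\rho$. By Lemmas 4.1 and 4.3(1), each trial reaches the target with probability bounded below, uniformly in $\rho$.

In a failed trial the waiting phase ends at norm less than $\rho$. By (4.1), the terminal norm times the indicator of failure therefore has conditional mean at most $C\rho$. Lemma 4.3(2) bounds the mean of the next waiting phase by $4T$ times that norm. Summing over the trials gives (4.3).

Now take $\kappa_I=\min\{1/(8T),1/(4T^2)\}$ and $\rho=\sqrt r$. We may assume that $r$ is large and $|x|\le\kappa_Ir$.

Apply the halving step of Lemma 4.3(2) repeatedly, until the process is in $\bar{\mathcal K}$ or has norm at most $\rho$. With high probability this takes time at most $2T|x|\le r/4$. By (4.3) and Markov's inequality, $\tau_\rho\le r/2$ with high probability. Finally, Lemma 4.3(1) applied at $\tau_\rho$ gives $|X(r)|\ge r/(4T^2)$ with high probability. ∎

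**Proof of Theorem 2.1:** Fix the constants of Lemma 4.4. Lemmas 4.2 and 4.3 then apply to the system $J$.

Suppose there is no sink and no expanding cycle. By Theorem 3.1(2), Lemma 4.3(2) holds with $\mathcal K=\emptyset$. So a fixed ball is reached in mean time at most $4T|x|$. From that ball the process hits $O$ within unit time with probability at least $p>0$, by Lemma 4.1. Its norm after that unit of time has bounded mean, by (4.1). Repeating the attempt gives $E\tau_O\le C(1+|x|)$.

Next suppose that $\alpha^J_i<0$ for some $i$. Then

$$(R^{-1}X(t))_i\ge(R^{-1}x)_i+|\alpha^J_i|\,t-C|M(t)|-C|\Xi(t)|.$$

Almost surely $M(t)=o(t)$, and (4.1) gives $|\Xi(t)|\le C\varepsilon t+o(t)$. So $|X(t)|\to\infty$ for small $\varepsilon$.

Finally, suppose that $\alpha^J>0$ and there is a sink or an expanding cycle. Theorem 3.1(3) provides a trap. Let $H=\{|X(t)|\to\infty\}$. By Lemmas 4.1 and 4.3(1), for every $K$ there is $p_K>0$ such that

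$$P(H\mid\mathcal F_t)\ge p_K\quad\text{on }\{|X(t)|\le K\}.$$

Off $H$, the process is in some fixed ball at arbitrarily large rational times. But there the conditional probability tends to zero, by Lévy's zero–one law. Hence $P(H)=1$. ∎

**Proof of Corollary 2.1:** One implication is the theorem of [9]. For the other, suppose the SRBM is positive recurrent. By the preceding proof, $\alpha^J>0$ and there is no sink or expanding cycle. Since all $D_S>0$, formula (3.2) says that every system has exactly one saturated set.

Let $S\subsetneq J$ have an exit. The exit is saturated in $S$, so $\alpha^S_i<0$ for some $i$. While the coordinates outside $S$ are positive, $(R_S^{-1}z_S)_i$ increases at rate at least $|\alpha^S_i|$ along any fluid path. So every fluid path satisfies (3.6) for $S$, with a suitable constant.

Any other unstable set $S$ is cyclic with $\beta>1$. By (3.1) the velocity on its axis points toward the origin. Suppose a fluid path $z$ never vanishes. By Lemma 3.6(2), applied to $z_S$, it can arrive at this axis only through $F_\emptyset$. By (R1) this can happen only on its initial segment. Hence $z$ eventually avoids all such axes and $F_\emptyset$.

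From then on $z_S$ winds outward whenever the fourth coordinate is positive, so (3.6) holds for $S$ as well. Thus $z$ is eventually admissible for suitable constants, contrary to Theorem 3.1(2). Every fluid path therefore reaches the origin. It stays there by the compactness argument in the proof of Lemma 3.6(3). ∎

**Remark 4.1.** Theorem 2.1 does not cover the data excluded by Condition 2.2, whereas the three dimensional theorem of [4] has no exceptional set. By Lemma 3.4 the excluded data are nowhere dense and have Lebesgue measure zero.
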